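\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}

\title{Intermediate internal waves with currents and variable bottom:\\ the second-order model and its integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interfacial waves between a thin lower layer and a deep upper layer, each with a linear shear current, are considered. To first order in the small parameter they obey the Intermediate Long Wave Equation (ILWE), with variable coefficients if the bottom is not flat. The variable-bottom equation is extended here by one order, with all slope and curvature terms given explicitly. For a flat bottom it is determined exactly when the second-order model remains integrable within its accuracy. If two explicit constants vanish, a change of variable maps it into the ILWE hierarchy with a shifted depth. Otherwise a five-wave interaction destroys all higher symmetries and conservation laws, and the higher-order ILWE is non-integrable for all but finitely many depth ratios. Both cases occur for suitable currents.
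\end{abstract}

\section{Introduction}

A stratified ocean is often described by two homogeneous layers, with internal waves travelling along the interface between them. When one layer is thin and the depth of the other is comparable with the wavelength, weakly nonlinear waves satisfy the Intermediate Long Wave Equation (ILWE) \cite{Jo,KKD}, which is integrable \cite{KAS,LR}. Real waves meet currents and changes of depth, and their amplitudes are often large enough for the next order of the expansion to matter.

Shear currents were included in the ILWE in \cite{CuIv}. Ivanov and Ivanova \cite{II} added a slowly varying bottom and obtained an ILWE with variable coefficients, with remainder $\cO(\delta^2)$, where $\delta$ is the ratio of the depth of the thin layer to the wavelength. They computed the $\delta^2$ terms only for a flat bottom, and suggested that the resulting higher-order ILWE is not integrable.

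The corresponding question has been studied in the two neighbouring regimes. The first correction to the Korteweg--de Vries (KdV) equation can always be reduced to an integrable one by a near-identity transformation \cite{Ko}, also in the presence of currents \cite{HIS}. Obstacles appear only at the following order \cite{KM}. For the higher-order Benjamin--Ono equation \cite{Ma,CGK}, Fokas, Grimshaw and Pelinovsky \cite{FGP} found that such a reduction requires constraints on the coefficients. Their work is the closest to the second part of this paper. We know of no such result at finite depth.

Our first aim is to derive the variable-bottom equation with remainder $\cO(\delta^3)$. The second is to find a necessary and sufficient condition for integrability at this order over a flat bottom. For sufficiency we use a transformation of Kodama's type. For necessity we use the resonance argument of Zakharov and Schulman \cite{ZS}, applied to symmetries in the spirit of \cite{MN}, so that no special form of the transformation is assumed. Five-wave amplitudes were used in this way for deep water waves in \cite{DLZ}, and in \cite{ZOOC} for equations with the nonlinearity $uu_x$ and a general dispersion law. A six-wave test for Dysthe equations is given in \cite{SY}.

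Section \ref{s2} recalls the governing system, and the second-order equation is derived in Section \ref{s3}. Its normal form for a flat bottom is found in Section \ref{s4}. The five-wave interaction is computed in Section \ref{s5} and leads to the integrability criterion in Section \ref{s6}. In Section \ref{s7} the criterion is expressed through the currents. Two calculations are placed in the Appendices.

\section{Preliminaries - Setup and the two-component system}\label{s2}

We use the scaled variables of \cite{II}. The lower layer has density $1$, vorticity $\gamma$ and smooth local depth $b(X)>0$, where $X=\delta x$. The upper layer has density $r\in(0,1)$, vorticity $\gamma_1$ and a flat surface. Its depth $h_1=\cO(1)$ is measured in units of the wavelength, so that for $b=1$ the ratio of the depths is $\delta/h_1$. The current at the undisturbed interface is $\kappa$. We write
$$g'=g(1-r),\qquad \Gamma=\gamma-r\gamma_1,\qquad B=\gamma^2-r\gamma_1^2,\qquad D_t=\partial_t+\kappa\partial_x,$$
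$$\cL=\ell(D),\qquad \ell(k)=k\coth(h_1k),\qquad D=-i\partial_x .$$
The operator $\cL$ is $\mathcal{T}\partial_x$ in \cite{II}. According to \cite[Section 5]{II}, the elevation $\eta$ and the tangential momentum $\fu$ satisfy, up to $\cO(\delta^3)$,
\begin{equation}\label{sys}
D_t\eta+j_x=0,\qquad D_t(\fu+\Gamma\eta)+\Pi_x=0,
\end{equation}
where
\begin{align}
j&=b\fu+\delta\Big(\eta\fu+\frac{\gamma}{2}\eta^2-rb\cL(b\fu)\Big)\nonumber\\
&\quad+\delta^2\Big(b^3\big(r^2\cL^2\fu+\tfrac13\fu_{xx}\big)-rb\big(\eta\cL\fu+\cL(\eta\fu)\big)-\frac{rb(\gamma-\gamma_1)}{2}\cL(\eta^2)\Big),\label{j}\\
\Pi&=g'\eta+\delta\Big(\frac12\fu^2+\gamma\eta\fu+\frac B2\eta^2\Big)-\delta^2rb\big(\fu+(\gamma-\gamma_1)\eta\big)\cL\fu .\nonumber
\end{align}

The long-wave speed is $c=c_0+\kappa$, where $c_0(X)$ is either root of $c_0^2+\Gamma bc_0=g'b$. It is convenient to introduce
\begin{equation}\label{par}
\begin{gathered}
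\nu=\frac{\gamma b}{c_0},\qquad \nu_1=\frac{\gamma_1b}{c_0},\qquad \sigma=2+\nu-r\nu_1=1+\frac{g'b}{c_0^2}>1,\\
n=3+3\nu+\nu^2-r\nu_1^2,\qquad J=n-\sigma(2+\nu).
\end{gathered}
\end{equation}
For constant $b$, the one-way reduction of \eqref{sys} is the higher-order ILWE of \cite[Appendix 1]{II},
\begin{equation}\label{HILW}
\eta_t+c\eta_x+\delta(\cA_1\eta\eta_x-\cA_2\cL\eta_x)+\delta^2E^f[\eta]=0,
\end{equation}
$$E^f=\cA_3\eta_{xxx}+\tilde\cA_3\cL^2\eta_x+\cA_4(\eta\cL\eta)_x+\tilde\cA_4\eta_x\cL\eta+\cA_5\cL(\eta^2)_x+\cA_6(\eta^3)_x .$$
In the notation \eqref{par} its coefficients are
\begin{equation}\label{A}
\begin{gathered}
\cA_1=\frac{c_0n}{b\sigma},\qquad \cA_2=\frac{rbc_0}{\sigma},\qquad \cA_3=\frac{b^2c_0}{3\sigma},\qquad \tilde\cA_3=\frac{r^2b^2c_0(2\sigma-1)}{\sigma^3},\\
\cA_4=\frac{rc_0(\sigma^2\nu_1+2J-n)}{\sigma^3},\qquad \tilde\cA_4=-\frac{rc_0J}{\sigma^3},\\
\cA_5=\frac{rc_0\big(\sigma^2\nu_1-(2\sigma-1)n\big)}{2\sigma^3},\qquad \cA_6=\frac{c_0J(n-3J)}{6b^2\sigma^3}.
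\end{gathered}
\end{equation}

\section{The second-order ILWE over a variable bottom}\label{s3}

From now on a prime on a function of $X$ denotes its derivative. Let $y=\partial_x^{-1}\eta$, with the integration starting from the undisturbed fluid ahead of the wave. We look for a one-way solution of \eqref{sys} in the form
\begin{equation}\label{ans}
j=c_0\eta+\delta\Phi_1+\delta^2\Phi_2,\qquad \Phi_1=\tfrac12\cA_1\eta^2-\cA_2\cL\eta+\phi(X)y .
\end{equation}
Each term of $\Phi_2$ is a function of $X$ multiplied by a translation-invariant expression in $\eta$. On such terms $\partial_x=\partial+\delta\partial_X$, where $\partial$ is the derivative at frozen $X$. The first equation in \eqref{sys} becomes
\begin{equation}\label{E}
D_t\eta+c_0\eta_x+\delta E_1+\delta^2E_2=\cO(\delta^3),\qquad E_1=c_0'\eta+\partial\Phi_1,\quad E_2=\partial_X\Phi_1+\partial\Phi_2 .
\end{equation}

At this order the commutator of $\cL$ with a slowly varying function is needed:
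\begin{equation}\label{comm}
\cL\big(f(X)\eta\big)=f\cL\eta+\delta f'\cK\eta+\cO(\delta^2),\qquad \cK=-i\ell'(D).
\end{equation}
Since $k\ell'=\ell-h_1(\ell^2-k^2)$, we have $\cK\eta_x=\cL\eta-h_1(\cL^2\eta+\eta_{xx})$.

We call a term \emph{flat} if it contains no derivative of $b$. Inversion of \eqref{j} gives
\begin{equation}\label{inv}
\fu=\frac jb+\delta\Big(r\cL j-\frac{\eta j}{b^2}-\frac{\gamma\eta^2}{2b}\Big)+\delta^2(\text{flat}).
\end{equation}
The function $\phi$ will be proportional to $b'$. With \eqref{ans} and \eqref{comm} we then obtain
\begin{align*}
\fu+\Gamma\eta&=\mu_0\eta+\delta\Big(\mu_1\eta^2+\mu_2\cL\eta+\frac{\phi}{b}y\Big)
+\delta^2\Big(\frac{\Phi_2}{b}-\frac{\phi}{b^2}\eta y+r\phi\cL y+rc_0'\cK\eta+\text{flat}\Big),\\
\Pi&=g'\eta+\delta\mu_3\eta^2+\delta^2\Big(\frac{(c_0+\gamma b)\phi}{b^2}\eta y+\text{flat}\Big),
\end{align*}
where
$$\mu_0=\frac{g'}{c_0}=\frac{(\sigma-1)c_0}{b},\quad \mu_1=\frac{c_0J}{2\sigma b^2},\quad \mu_2=\frac{rc_0(\sigma-1)}{\sigma},\quad \mu_3=\frac{c_0^2}{2b^2}+\frac{\gamma c_0}{b}+\frac B2 .$$

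We insert these expressions in the second equation of \eqref{sys} and eliminate the time derivatives with \eqref{E}. The leading terms cancel. At order $\delta$ we have
$$-\mu_0E_1+\kappa\mu_0'\eta-c_0\,\partial\Big(\mu_1\eta^2+\mu_2\cL\eta+\frac\phi by\Big)+\mu_3(\eta^2)_x=0 .$$
This holds with $\cA_1,\cA_2$ from \eqref{A} and
\begin{equation}\label{phi}
\phi=-\frac{(\sigma-1)c}{\sigma c_0}\,c_0',\qquad \cA_0:=c_0'+\phi .
\end{equation}
Thus $E_1=\cA_0\eta+\cA_1\eta\eta_x-\cA_2\cL\eta_x$, which reproduces the variable-coefficient ILWE of \cite{II}.

At order $\delta^2$ the flat terms are those of the constant-depth problem, so the flat part of $E_2$ is $E^f$. We denote the remaining parts of $E_2$ and $\Phi_2$ by $E^s$ and $\Phi^s$. Up to $\cO(\delta^2)$,
$$D_ty=-c_0\eta-\delta\Phi_1,\qquad D_t\cL\eta=-c_0\cL\eta_x-\delta(c_0'\cK\eta_x+\cL E_1).$$
The terms that are not flat therefore give
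\begin{align*}
\mu_0E^s+\frac{c_0}{b}\partial\Phi^s&=\kappa\Big(\mu_1'\eta^2+\mu_2'\cL\eta+\Big(\frac\phi b\Big)'y\Big)+(\mu_3'-2\mu_1\cA_0)\eta^2-\mu_2(\cA_0\cL\eta+c_0'\cK\eta_x)\\
&\quad-\frac\phi b\Phi_1+\frac{(2c_0+\gamma b)\phi}{b^2}(\eta y)_x-rc_0(\phi\cL\eta+c_0'\cK\eta_x).
\end{align*}
Here $\partial\Phi^s=E^s-\partial_X\Phi_1$ and $\mu_0+c_0/b=\sigma c_0/b\neq0$, so $E^s$ is uniquely determined. The equation for the elevation is
\begin{equation}\label{main}
\begin{split}
\eta_t+c\eta_x&+\delta\big(\cA_0\eta+\cA_1\eta\eta_x-\cA_2\cL\eta_x\big)+\delta^2E^f[\eta]\\
&+\delta^2\big(\cC_1\eta^2+\cC_2(\eta\,\partial_x^{-1}\eta)_x+\cC_3\cL\eta+\cC_4\cK\eta_x+\cC_5\partial_x^{-1}\eta\big)=\cO(\delta^3),
\end{split}
\end{equation}
with the five new coefficients
\begin{align*}
\cC_1&=\frac{1}{\sigma c_0}\Big(\frac{c_0\cA_1'-\phi\cA_1}{2}+b(\kappa\mu_1'+\mu_3'-2\mu_1\cA_0)\Big),&
\cC_2&=\frac{(2+\nu)\phi}{\sigma b},\\
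\cC_3&=\frac{1}{\sigma c_0}\Big(-c_0\cA_2'+\kappa b\mu_2'-b\mu_2(\cA_0+\phi)\Big),&
\cC_4&=-\frac{rb(2\sigma-1)}{\sigma^2}c_0',\\
\cC_5&=\frac{1}{\sigma c_0}\Big(c_0\phi'-\phi^2+\kappa b\Big(\frac\phi b\Big)'\Big).
\end{align*}

Conversely, let $\eta$ solve \eqref{main}. Put $\Phi_2=\partial^{-1}(E_2-\partial_X\Phi_1)$ and define $\fu$ by \eqref{ans} and \eqref{inv}. The calculation above shows that both equations \eqref{sys} then hold up to $\cO(\delta^3)$. As in \cite{II}, this is asymptotic consistency, and we do not estimate the distance between solutions.

The coefficients $\cC_1,\dots,\cC_4$ couple the slope to the nonlinearity and the dispersion, and $\cC_5$ contains the curvature of the bottom. Without currents they reduce to
$$\cC_1=-\frac{9c'}{16b},\qquad \cC_2=-\frac{c'}{2b},\qquad \cC_3=\cC_4=-\frac34rbc',\qquad \cC_5=-\frac{c''}{4}-\frac{(c')^2}{8c}.$$

\section{Normal form for a flat bottom}\label{s4}

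Let $b=1$ and $\cA_1\neq0$. We pass to the frame moving with speed $c$ and set $u=-\cA_1\eta/(2\cA_2)$, $\tau=-\delta\cA_2t$. Equation \eqref{HILW} becomes
\begin{equation}\label{eq}
u_\tau+F_0[u]+\delta F_1[u]=0,\qquad F_0=(\cL u+u^2)_x,
\end{equation}
$$F_1=a_1u_{xxx}+a_2\cL^2u_x+a_3(u\cL u)_x+a_4u_x\cL u+a_5\cL(u^2)_x+a_6(u^3)_x,$$
where
\begin{equation}\label{a}
(a_1,a_2)=-\frac{(\cA_3,\tilde\cA_3)}{\cA_2},\qquad (a_3,a_4,a_5)=\frac{2(\cA_4,\tilde\cA_4,\cA_5)}{\cA_1},\qquad a_6=-\frac{4\cA_2\cA_6}{\cA_1^2}.
\end{equation}
Until Section \ref{s7} the $a_i$ may be arbitrary real numbers.

The ILWE field is $F_0=\partial_x\nabla H_0$, where $\nabla$ is the variational derivative and $H_0=\int(\frac12u\cL u+\frac13u^3)dx$. It belongs to an infinite hierarchy of commuting Hamiltonian flows \cite{KAS,LR}. The next flow is $F_*=\partial_x\nabla H_*$, with
\begin{equation}\label{Hstar}
H_*=\int\Big(\frac14u^4+\frac34u^2\cL u+\frac38(\cL u)^2+\frac18u_x^2\Big)dx .
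\end{equation}
The coefficients in this normalisation are verified in Appendix 2. Another integrable deformation is a change of $h_1$. Since $\partial\ell/\partial h_1=k^2-\ell^2$,
$$\frac{\partial H_0}{\partial h_1}=\frac12\int\big(u_x^2-(\cL u)^2\big)dx .$$

The substitution
\begin{equation}\label{NIT}
u=w+\delta(\theta_1w^2+\theta_2\cL w)
\end{equation}
preserves the form of \eqref{eq} up to $\cO(\delta^2)$ and adds to $F_1$ the expression
$$\theta_1\big(2w^2w_x+\cL(w^2)_x-2w\cL w_x\big)+\theta_2\big(2(w\cL w)_x-\cL(w^2)_x\big).$$
We choose $\theta_1=-a_4/2$ and $\theta_2=(2a_5-a_3-2a_4)/4$. The new $F_1$ is then $\partial_x\nabla H_1$, where
$$H_1=\int\Big(\frac{3a_6-a_4}{12}w^4+\frac{a_3+2a_5}{4}w^2\cL w+\frac{a_2}{2}(\cL w)^2-\frac{a_1}{2}w_x^2\Big)dx .$$
With $\lambda=a_2-a_1$ and $\chi=-(a_2+3a_1)/4$ this can be written as
\begin{equation}\label{NF}
H_1=\lambda H_*+\chi\frac{\partial H_0}{\partial h_1}+\frac14\int\big(\Lambda_3w^2\cL w+\Lambda_4w^4\big)dx,
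\end{equation}
where
\begin{equation}\label{Lam}
\Lambda_3=3a_1-3a_2+a_3+2a_5,\qquad \Lambda_4=a_1-a_2-\tfrac13a_4+a_6 .
\end{equation}

If $\Lambda_3=\Lambda_4=0$, then up to $\cO(\delta^2)$ the function $w$ satisfies the integrable equation
\begin{equation}\label{int}
w_\tau+F_0[w]+\delta\lambda F_*[w]=0,\qquad \text{with } h_1 \text{ replaced by } h_1+\delta\chi .
\end{equation}
In the original time $t$ the remainder is $\cO(\delta^3)$, the same as in the model itself. We show next that no other near-identity transformation can remove the last term in \eqref{NF}.

\section{Symmetries and five-wave resonances}\label{s5}

We first fix the meaning of integrability. A list of real wave numbers $(k_1,\dots,k_N)$ is \emph{generic} if $k_A:=\sum_{i\in A}k_i\ne0$ for every nonempty $A\subset\{1,\dots,N\}$. A \emph{formal field} is a series $S[u]=\sum_{N\ge1}S^{(N)}[u,\dots,u]$ of symmetric multilinear terms. The term $S^{(N)}$ maps $e^{ik_1x},\dots,e^{ik_Nx}$ to their product times a symbol, which we require to be continuous at generic lists. No convergence is assumed. The class contains all expressions built from products, $\partial_x$, $\partial_x^{-1}$, $\cL$ and the Hilbert transform.

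A \emph{symmetry} of $u_\tau+F[u]=0$ is a formal field $S$ that commutes with $F$ and has linear part $is(D)u$, with $s$ real, odd and $C^1$ away from $0$. The symmetries $u_x$, $F$ and their linear combinations are \emph{trivial}. We call the equation \emph{non-integrable} if it has no others. An \emph{asymptotic symmetry} of \eqref{eq} is a field $S_0+\delta S_1$ of the same kind that commutes with $F_0+\delta F_1$ modulo $\delta^2$.

Let $F=F_0+\delta F_1$ have linear part $i\omega(D)u$. Take a generic list $(k_1,\dots,k_4)$ and amplitudes $\alpha_1,\dots,\alpha_4$, and discard all terms containing some $\alpha_i^2$. We look for a solution
$$u=\sum_{A\neq\emptyset}u_A\prod_{j\in A}\alpha_je^{i(k_jx-\omega(k_j)\tau)},\qquad u_{\{j\}}=1 .$$
For $|A|\ge2$ the equation takes the form
\begin{equation}\label{rec}
\Delta_Au_A=T_A,\qquad \Delta_A=\sum_{j\in A}\omega(k_j)-\omega(k_A),
\end{equation}
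where $T_A$ involves only the coefficients of proper subsets of $A$. We write $U,T,\Delta$ for $u_A,T_A,\Delta_A$ with $A=\{1,2,3,4\}$, and put
$$k_5=-(k_1+\dots+k_4),\qquad \Sigma(s)=\sum_{j=1}^5s(k_j).$$
Thus $\Delta=\Sigma(\omega)$. By a \emph{resonance} we mean a generic list with $\Delta=0$ and $\Delta_A\neq0$ for $|A|=2,3$. Near a resonance $T$ is analytic. At a resonance, for complementary subsets $\{i,j\}$ and $A$ of $\{1,\dots,5\}$,
\begin{equation}\label{compl}
k_A=-k_{ij},\qquad \Delta_A=-\Delta_{ij}.
\end{equation}

Suppose that $S$ is a symmetry and that all $\Delta_A$ with $|A|\ge2$ are nonzero. Both $S[u]$ and $i\sum_js(k_j)\alpha_j\partial u/\partial\alpha_j$ solve the equation linearised about $u$. They agree to first order in the amplitudes, and the higher coefficients are uniquely determined as in \eqref{rec}. Hence they are equal. Their coefficients of $\alpha_1\alpha_2\alpha_3\alpha_4$ give
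\begin{equation}\label{key}
\Sigma(s)\,U=C,
\end{equation}
where $C$ collects the nonlinear terms of $S$ and is continuous near any resonance. We multiply by $\Delta$ and let the list tend to a resonance. This gives the condition of Zakharov and Schulman,
\begin{equation}\label{ZS}
\Sigma(s)\,T=0\quad\text{at every resonance.}
\end{equation}

The same argument applies modulo $\delta^2$. We mark the coefficients of $\delta^0$ and $\delta^1$ by superscripts, and resonances now refer to $\omega^0(k)=k\ell(k)$. The ILWE has the symmetry $F_*$, with $s_*=k(3\ell^2+k^2)/4$. Consider a resonance at which $\Sigma(s_*)\neq0$. By \eqref{key}, $U^0$ extends analytically to it, and so $T^0=\Delta^0U^0=0$ there. For an asymptotic symmetry with linear symbol $s_0+\delta s_1$, equations \eqref{rec} and \eqref{key} give
$$\Delta^0U^1=T^1-\Delta^1U^0,\qquad \Sigma(s_0)U^1+\Sigma(s_1)U^0=C^1 .$$
Multiplying the second relation by $\Delta^0$ and passing to the resonance, we find
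\begin{equation}\label{Z}
\Sigma(s_0)\,Z=0,\qquad Z:=T^1-\Delta^1U^0 .
\end{equation}

The quantity $Z$ depends linearly on $F_1$. Suppose that $F_1$ is $F_*$, or $\partial F_0/\partial h_1$, or a term produced by \eqref{NIT}. In each case there is an asymptotic symmetry with $S_0=F_*$. It is, respectively, $F_*$ itself, $F_*+\delta\,\partial F_*/\partial h_1$, and the transform of $F_*$. By \eqref{Z} these perturbations have $Z=0$. It is therefore enough to compute $Z$ for the last term of \eqref{NF}.

This term does not change the dispersion, so $Z=T^1$. With $\ell_A=\ell(k_A)$, the recursion \eqref{rec} reads
$$\Delta_Au_A=k_A\Big(\sum_{\{P,Q\}}\Big[2+\frac{\delta\Lambda_3}{2}(\ell_A+\ell_P+\ell_Q)\Big]u_Pu_Q+6\delta\Lambda_4\sum_{\{P,Q,R\}}u_Pu_Qu_R\Big),$$
with sums over unordered partitions of $A$. Iteration expresses $-T/k_5$ as a sum over trees with five labelled ends. Every inner edge separates a pair $\{i,j\}$ from the other three ends. By \eqref{compl} it carries the factor $u_{ij}/2$, where from now on
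\begin{equation}\label{uij}
u_{ij}=\frac{2(k_i+k_j)}{\omega^0(k_i)+\omega^0(k_j)-\omega^0(k_i+k_j)},\qquad 1\le i<j\le5 .
\end{equation}

Ten trees have one inner edge, and each contributes $6\delta\Lambda_4u_{ij}+\cO(\delta^2)$. Fifteen trees have two inner edges. They correspond to the choices of two disjoint pairs $\{i,j\}$, $\{a,b\}$, and each contributes
$$u_{ij}u_{ab}\Big(2+\delta\Lambda_3\Big[\ell_{ij}+\ell_{ab}+\frac12\sum_{l=1}^5\ell(k_l)\Big]\Big)+\cO(\delta^2).$$
The identity $T^0=0$ says that $\sum u_{ij}u_{ab}=0$, so the last term in the square bracket drops out of the sum. We arrive at
\begin{equation}\label{ZN}
Z=-k_5(\Lambda_3N_3+6\Lambda_4N_4),\qquad N_3=\sum_{15\text{ trees}}u_{ij}u_{ab}(\ell_{ij}+\ell_{ab}),\qquad N_4=\sum_{i<j}u_{ij}.
\end{equation}

\section{The integrability criterion}\label{s6}

We use resonances in which one wave is very long. For $k>m>0$ and small $\eps>0$ let
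\begin{equation}\label{soft}
(k_1,\dots,k_5)=(k+p,\,-k,\,m+q,\,-m,\,\eps),\qquad p+q+\eps=0 .
\end{equation}
Put $V_k=\omega'(k)-\omega'(0)$, and first take $\omega=\omega^0$. The function $\ell$ is even and strictly convex. Hence $V_k>V_m>0$, and $\omega^0$ is strictly superadditive on $(0,\infty)$, so that $\Delta_{ij}\neq0$ for generic lists. By the implicit function theorem, $\Delta=0$ has a solution analytic in $(\eps,k,m)$, with
\begin{equation}\label{pq}
p=\frac{V_m}{V_k-V_m}\eps+\cO(\eps^2),\qquad q=-\frac{V_k}{V_k-V_m}\eps+\cO(\eps^2).
\end{equation}
For small $\eps>0$ the list is generic, and by \eqref{compl} it is a resonance.

These resonances determine the linear part of a symmetry. Indeed,
\begin{equation}\label{lim}
\frac{\Sigma(s)}{\eps}=\frac{s(\eps)}{\eps}+\frac{V_ms'(k)-V_ks'(m)}{V_k-V_m}+o(1).
\end{equation}
Suppose that the left side tends to zero for a dense set of pairs $(k,m)$. Then $s(\eps)/\eps$ has a limit $s'(0)$, and
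$$V_m\big(s'(k)-s'(0)\big)=V_k\big(s'(m)-s'(0)\big).$$
By continuity this holds for all $k>m>0$. Thus $s'(k)-s'(0)$ is a constant multiple of $V_k$, and \emph{$s$ is a linear combination of $k$ and $\omega(k)$}.

The symbol $s_*$ grows like $k^3$ and is not a combination of $k$ and $\omega^0$. The limit of $\Sigma(s_*)/\eps$ is analytic in $(k,m)$, so it is nonzero on an open dense set. On this set \eqref{Z} and \eqref{ZN} apply for all small $\eps>0$.

Next we let $\eps\to0$ in \eqref{ZN}. The coefficients $u_{ij}$ with $i,j\le4$ are analytic at $\eps=0$. The coefficients $u_{15},u_{25},u_{35},u_{45}$ have simple poles, with residues $-2k/V_k$, $2k/V_k$, $-2m/V_m$, $2m/V_m$. These poles cancel in $N_4$. For $N_3$ we write
\begin{equation}\label{R}
N_3=R_0+\sum_{j=1}^4u_{j5}R_j,\qquad R_j=\sum_{\{a,b\}\subset\{1,2,3,4\}\setminus\{j\}}u_{ab}(\ell_{j5}+\ell_{ab}),
\end{equation}
where $R_0$ comes from the three trees in which the end $5$ belongs to neither pair. Both $u_{ab}$ and $\ell$ are unchanged when all signs are reversed. Hence $R_1=R_2$ and $R_3=R_4$ at $\eps=0$, and the poles cancel in $N_3$ too. The limits $\bar N_3(k,m)$ and $\bar N_4(k,m)$ therefore exist and are analytic in the sector $k>m>0$.

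In Appendix 1 we show that, as $k\to\infty$ with $m/k\in(0,1)$ fixed,
\begin{equation}\label{asy}
\Lambda_3\bar N_3+6\Lambda_4\bar N_4=\frac{8\Lambda_3-12\Lambda_4}{k}+\frac1{h_1}\Big(\frac{\Lambda_3}{k^2}+\frac{3\Lambda_3-6\Lambda_4}{2km}\Big)+\cO(k^{-3}).
\end{equation}
The ratio $m/k$ is arbitrary, so the left side vanishes identically only if $\Lambda_3=\Lambda_4=0$. The first term, which is all that remains for infinite depth, detects only one combination of the two constants. The finite depth supplies the other.

Assume now that $(\Lambda_3,\Lambda_4)\neq(0,0)$. For an open dense set of $(k,m)$ we have $Z\neq0$ for all small $\eps>0$. By \eqref{Z}, any asymptotic symmetry has $\Sigma(s_0)=0$ there, so $s_0$ is a combination of $k$ and $\omega^0$. We subtract the corresponding combination of $u_x$ and $F_0$ from $S_0$. What remains commutes with $F_0$ and has no linear part. Its lowest symbol, of degree $N\ge2$, vanishes when multiplied by $\Delta^0_{\{1,\dots,N\}}$. This factor is nonzero on a dense set, so the symbol is zero. Hence $S_0$ is trivial.

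Finally we treat \eqref{eq} as an exact equation with fixed $\delta$, so that $\omega=k\ell+\delta(a_2k\ell^2-a_1k^3)$. The resonances \eqref{soft} exist whenever the five quantities $V_k$, $V_m$, $V_k-V_m$, $\Delta_{13}$, $\Delta_{14}$ are nonzero at $\eps=0$. Along them $T$ is analytic in $(\eps,\delta,k,m)$, apart from a possible pole of bounded order at $\eps=0$. Let $T_{(1)}(\delta,k,m)$ be its Laurent coefficient of $\eps^1$. It is a polynomial in $\delta$, with coefficients analytic in $(k,m)$, divided by powers of those five quantities.

On the resonance $\Delta^0=-\delta\Delta^1$, and so
$$T=\Delta^0U^0+\delta T^1+\cO(\delta^2)=\delta Z+\cO(\delta^2).$$
At a fixed point $(k,m)$ of the dense set above, this gives
$$\partial_\delta T_{(1)}\big|_{\delta=0}=-(\Lambda_3\bar N_3+6\Lambda_4\bar N_4)\neq0 .$$
Thus, for all but finitely many $\delta$, the five quantities and $T_{(1)}$ are nonzero at this point. By analyticity they are then nonzero on an open dense set of $(k,m)$. Now \eqref{ZS} and \eqref{lim} show that the linear symbol of any symmetry is a combination of $k$ and $\omega$, and the symmetry is trivial as before. We have proved the following.

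\medskip
\noindent\textbf{Integrability criterion.} \emph{Let $0<h_1<\infty$, let $a_1,\dots,a_6$ be real, and let $\Lambda_3,\Lambda_4$ be given by \eqref{Lam}.}
\begin{enumerate}
\item \emph{If $\Lambda_3=\Lambda_4=0$, the transformation \eqref{NIT} maps \eqref{eq} to the integrable equation \eqref{int}, up to $\cO(\delta^2)$.}
\item \emph{Otherwise the leading part of every asymptotic symmetry of \eqref{eq} is a linear combination of $u_x$ and $F_0$. Moreover, \eqref{eq} is non-integrable for all but finitely many real $\delta$, and in particular for all sufficiently small $\delta\ne0$.}
\end{enumerate}

Any substitution $u=w+\delta G[w]$, with $G$ a formal field, preserves the leading parts of asymptotic symmetries. In the second case, therefore, neither such a substitution nor the addition of terms of higher order can restore a single higher flow of the ILWE.

The same holds for conservation laws. Let $I_0+\delta I_1$ be conserved modulo $\delta^2$, with $\partial_x\nabla I_0$ and $\partial_x\nabla I_1$ in the class used for symmetries. The normal form is Hamiltonian, so this quantity generates an asymptotic symmetry. Hence $I_0$ is a linear combination of $\int u\,dx$, $\int u^2dx$ and $H_0$.

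If only $a_6$ is nonzero, then $T=\delta Z$ exactly at the resonances used above, and there are no exceptional values of $\delta\neq0$. So the equation
$$u_\tau+(\cL u+u^2+a u^3)_x=0$$
is non-integrable for every $a\neq0$, although its KdV counterpart, the Gardner equation, is integrable.

\section{The role of the currents}\label{s7}

We return to the physical coefficients. Put $z=J/n$ and $\zeta=\sigma^2\nu_1/n$. From \eqref{A} and \eqref{a},
$$a_1=-\frac1{3r},\qquad (a_2,\dots,a_6)=\frac{r}{\sigma^2}\Big(1-2\sigma,\ 2\zeta+4z-2,\ -2z,\ \zeta+1-2\sigma,\ 2z^2-\frac23z\Big).$$
Consequently
\begin{equation}\label{phys}
\Lambda_3=\frac{4r}{\sigma^2}\Big(\zeta+z-\sigma-\frac32\Theta\Big),\qquad \Lambda_4=\frac{2r}{\sigma^2}(z^2-\Theta),\qquad \Theta=\frac{\sigma^2}{6r^2}-\sigma+\frac12 .
\end{equation}
The model is integrable within its accuracy if and only if
\begin{equation}\label{cond}
z^2=\Theta,\qquad \zeta=\sigma-z+\frac32z^2 .
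\end{equation}
These are two algebraic conditions on $(r,\nu,\nu_1)$, and they do not involve $h_1$.

The second condition implies $\zeta\ge\sigma-\frac16>0$. It therefore fails whenever the upper layer is irrotational, and in particular in the absence of currents. The first condition fails if $\Theta<0$. Since $\Theta$ is convex in $\sigma$, evaluation at the end points shows that this is so for $r\ge0.9$ and $1<\sigma\le4$. For such density ratios, integrability requires a strong shear, $\Gamma b/c_0>2$.

Strong shear can indeed satisfy \eqref{cond}. We use $\sigma$ and $\nu_1$ as parameters, and start with the limiting value $r=1$, for which
$$n=\sigma(\sigma+1)+(2\sigma-1)(\nu_1-1),\qquad z=\frac{(\sigma-1)(\nu_1-1)}{n}.$$
Thus $z$ is a fractional linear function of $\nu_1$ with nonzero derivative. It takes every real value except $(\sigma-1)/(2\sigma-1)<\frac12$. For $6\le\sigma\le7$ we have $\frac12\le\Theta\le\frac53$. The equation $z=\sqrt\Theta$ then defines a smooth function $\nu_1(\sigma)$ with $n\neq0$, along which $\Lambda_4=0$ and
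$$\frac{\sigma^2}{4}\Lambda_3=\frac{\sigma^3+\sigma-1}{\sigma^2-1}\sqrt\Theta-\frac{\sigma^2}{\sigma+1}-\frac32\Theta .$$
At $\sigma=6$ and $\sigma=7$ the right side equals
$$\frac{221}{35\sqrt2}-\frac{36}{7}-\frac34<0\qquad\text{and}\qquad \frac{349}{48}\sqrt{\frac53}-\frac{49}{8}-\frac52>0 .$$
By the implicit function theorem, the branch $\nu_1(\sigma)$ and this change of sign persist for $r$ close to $1$. Hence \emph{for every $r<1$ sufficiently close to $1$ the conditions \eqref{cond} have a solution with $6<\sigma<7$}. It is realised by $c_0=\sqrt{g'/(\sigma-1)}$, $\gamma_1=\nu_1c_0$ and $\gamma=(\sigma-2+r\nu_1)c_0$.

\section{Conclusions}

Equation \eqref{main} extends the ILWE with currents and variable bottom by one order. It contains both equations of \cite{II}, the first-order one for a variable bottom and the second-order one for a flat bottom, together with five terms that appear in neither.

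For a flat bottom, the integrable description extends to second order exactly when the currents satisfy \eqref{cond}. This differs from the KdV regime, where it always extends. For all other currents with $\cA_1\neq0$, the non-integrability suggested in \cite{II} holds for all but finitely many depth ratios.

Two cases are not decided here. One is the critical case $\cA_1=0$. The other is the exact integrability of the truncated equation \eqref{HILW} when \eqref{cond} holds, which depends on orders beyond the accuracy of the model.

\section*{Appendix 1}

Here we derive \eqref{asy}. The limits $\bar N_3$ and $\bar N_4$ are rational in $k$, $m$ and the values of $\ell$ and its derivatives at $0$, $k$, $m$, $k\pm m$. Their denominators are products of $V_k$, $V_m$, $V_k-V_m$, $\Delta_{13}$ and $\Delta_{14}$, which stay away from zero as $k\to\infty$ along a ray. With an exponentially small error we may therefore replace $\ell$ by the absolute value near the large arguments. Near zero we keep $\ell(\xi)=v+\cO(\xi^2)$, where $v=1/h_1$.

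Put $V=2k-v$, $W=2m-v$ and $d=k-m$. By \eqref{pq}, $p/\eps\to W/(2d)$ and $q/\eps\to-V/(2d)$. With relative errors $\cO(\eps^2)$, formula \eqref{uij} gives
$$u_{13}=-\frac1{k+p}-\frac1{m+q},\qquad u_{24}=-\frac1k-\frac1m,\qquad u_{14}=\frac1m,\qquad u_{23}=\frac1{m+q},$$
$$u_{12}=\frac2{V+p},\qquad u_{15}=-\frac{2(k+p+\eps)}{\eps(V+2p+\eps)},\qquad u_{25}=\frac{2(k-\eps)}{\eps(V-\eps)} .$$
The coefficients $u_{34},u_{35},u_{45}$ follow from the second line on replacing $(k,p,V)$ by $(m,q,W)$. Thus
$$u_{15}+u_{25}\to\frac{v-2d}{dV},\qquad u_{35}+u_{45}\to-\frac{v+2d}{dW},$$
and the sum of all ten coefficients tends to
\begin{equation}\label{N4}
\bar N_4=-\frac2k-\frac{2v}{VW}.
\end{equation}

The sums in \eqref{R} are, up to $\cO(\eps^2)$,
\begin{align*}
R_1&=(2k-m-2q)u_{23}+(2k+m-q)u_{24}+(k-q+v)u_{34},\\
R_2&=(2k+m-2\eps)u_{13}+(2k-m+p-\eps)u_{14}+(k-\eps+v)u_{34},\\
R_3&=k\,u_{14}+(k+2m-p)u_{24}+(m-p+v)u_{12},\\
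R_4&=(k+2m-2\eps)u_{13}+(k+p)u_{23}+(m-\eps+v)u_{12}.
\end{align*}
At $\eps=0$,
$$R_1=R_2=-4-\frac mk+\frac{2(k+v)}{W},\qquad R_3=R_4=-3-\frac{2m}{k}+\frac{2(m+v)}{V},$$
$$R_0=\frac{8v}{VW}+\frac{2(k+m)^3}{k^2m^2}+\frac{2d}{m^2}.$$
To first order in $\eps$, using $p+q+\eps=0$,
\begin{align*}
R_1-R_2&=q\Big(\frac3k-\frac{4k}{m^2}\Big)-\frac{mp}{k^2}+\frac{2(\eps-q)}{W},\\
R_3-R_4&=2p\Big(\frac1m-\frac m{k^2}\Big)-\frac{2\eps}{k}+\frac{2(\eps-p)}{V}.
\end{align*}
We insert these expressions in
$$\bar N_3=\lim_{\eps\to0}\Big(R_0+\frac{v-2d}{dV}R_2-\frac{v+2d}{dW}R_4-\frac{2k}{V}\,\frac{R_1-R_2}{\eps}-\frac{2m}{W}\,\frac{R_3-R_4}{\eps}\Big).$$
The terms without $V$ or $W$ in the denominator add up to
$$\frac{2(k+m)^3}{k^2m^2}+\frac{2d}{m^2}-\frac{4k^2-3m^2}{m^2d}-\frac{2(k+m)}{k^2}=\frac4k-\frac1d .$$
With $v-2d=2m-V$ and $v+2d=2k-W$, the other terms add up to
$$\frac1d+\frac{8(k+m)-6v}{VW}-\frac{4d}{kW}.$$
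Since $2k=V+v$ and $2m=W+v$, the total is
\begin{equation}\label{N3}
\bar N_3=\frac8k+2v\Big(\frac1{kV}+\frac1{kW}+\frac1{VW}\Big).
\end{equation}
Expansion of \eqref{N4} and \eqref{N3} for large $k$ and $m$ gives \eqref{asy}.

\section*{Appendix 2}

We check that \eqref{Hstar} is conserved by $u_\tau+F_0[u]=0$, so that $F_*$ commutes with $F_0$. The quadratic and quintic parts of $dH_*/d\tau$ vanish by integration by parts. The quartic part is
$$-\int u^3\cL u_x\,dx-3\int u^2u_x\cL u\,dx=0 .$$
The cubic part vanishes if, for $k_1+k_2+k_3=0$ and $\ell_j=\ell(k_j)$,
$$\sum_jk_j(3\ell_j^2+k_j^2)=3\Big(\sum_j\ell_j\Big)\Big(\sum_jk_j\ell_j\Big).$$
This follows from $\sum_jk_j^3=3k_1k_2k_3$ and $\sum_{i<j}\coth(h_1k_i)\coth(h_1k_j)=-1$.

\begin{thebibliography}{99}
\bibitem{CGK} W. Craig, P. Guyenne and H. Kalisch, Hamiltonian long-wave expansions for free surfaces and interfaces, Comm. Pure Appl. Math. 58 (2005) 1587--1641.
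\bibitem{CuIv} J. Cullen and R. Ivanov, On the intermediate long wave propagation for internal waves in the presence of currents, arXiv:2007.04375 (2020).
\bibitem{DLZ} A.I. Dyachenko, Y.V. Lvov and V.E. Zakharov, Five-wave interaction on the surface of deep fluid, Physica D 87 (1995) 233--261.
\bibitem{FGP} A.S. Fokas, R.H.J. Grimshaw and D.E. Pelinovsky, On the asymptotic integrability of a higher-order evolution equation describing internal waves in a deep fluid, J. Math. Phys. 37 (1996) 3415--3421.
\bibitem{HIS} D. Henry, R.I. Ivanov and Z.N. Sakellaris, Higher-order integrable models for oceanic internal wave-current interactions, arXiv:2410.17454 (2024).
\bibitem{II} R. Ivanov and L. Ivanova, Modelling intermediate internal waves with currents and variable bottom, arXiv:2506.10123 (2025).
\bibitem{Jo} R.I. Joseph, Solitary waves in a finite depth fluid, J. Phys. A 10 (1977) L225--L227.
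\bibitem{Ko} Y. Kodama, Normal forms for weakly dispersive wave equations, Phys. Lett. A 112 (1985) 193--196.
\bibitem{KAS} Y. Kodama, M.J. Ablowitz and J. Satsuma, Direct and inverse scattering problems of the nonlinear intermediate long wave equation, J. Math. Phys. 23 (1982) 564--576.
\bibitem{KM} Y. Kodama and A.V. Mikhailov, Obstacles to asymptotic integrability, in: Algebraic Aspects of Integrable Systems, Birkh\"auser (1997) 173--204.
\bibitem{KKD} T. Kubota, D.R.S. Ko and L.D. Dobbs, Weakly-nonlinear, long internal gravity waves in stratified fluids of finite depth, J. Hydronautics 12 (1978) 157--165.
\bibitem{LR} D.R. Lebedev and A.O. Radul, Generalized internal long waves equations: construction, Hamiltonian structure, and conservation laws, Comm. Math. Phys. 91 (1983) 543--555.
\bibitem{Ma} Y. Matsuno, Higher-order nonlinear evolution equation for interfacial waves in a two-layer fluid system, Phys. Rev. E 49 (1994) 2091.
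\bibitem{MN} A.V. Mikhailov and V.S. Novikov, Perturbative symmetry approach, arXiv:nlin/0203055 (2002).
\bibitem{SY} A.J. Sutherland and S.C. Yim, Six-wave resonances in Hamiltonian Dysthe equations: integrability obstruction and narrowband Euler matching, arXiv:2609.23175 (2026).
\bibitem{ZOOC} V.E. Zakharov, A.V. Odesskii, M. Onorato and M. Cisternino, Integrable equations and classical S-matrix, arXiv:1204.2793 (2012).
\bibitem{ZS} V.E. Zakharov and E.I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D 29 (1988) 283--320.
\end{thebibliography}

\end{document}
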